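\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\supp}{\operatorname{supp}}

\title{Sharper bounds for intersective sets over abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a subset $J$ of a finite abelian group $G$ containing $0$, write $D_G(J,N)$ for the largest size of a set in $G^N$ with no nonzero difference in $J^N$. By results of Alon and of Xu and Yip, for large $N$ the ratio $D_{\Z_n}(\{0,1\},N)/(n-1)^N$ lies between a constant multiple of $1/(n\sqrt N)$ and roughly $1/2$. We improve both estimates by factors that grow with $n$: for all $N\geq n-1$ the ratio lies between $1/(10\sqrt{nN})$ and $e/n$. More generally, we sharpen the cyclotomic bound of Xu and Yip, extend it to every field, and show that it has the correct exponential rate in all of their examples.
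\end{abstract}

\maketitle

\section{Introduction}

In what follows, $G$ is a finite abelian group written additively, $p$ is a prime, and $q$ is a power of $p$. We identify $\Z_n$ with $\{0,1,\ldots,n-1\}$ when convenient. For a polynomial $h$, the set of exponents occurring in $h$ is denoted $\supp(h)$. The constants implied by $\ll$ are absolute.

Furstenberg \cite{F77} and S\'ark\"ozy \cite{S78} showed that every set of integers with positive upper density contains two elements that differ by a nonzero square. Sets that share this property with the squares are called \emph{intersective}; the survey of L\^e \cite{Le14} describes many versions of the notion. We study a quantitative version in powers of $G$. Given $J\subset G$ with $0\in J$, say that $A\subset G^N$ is \emph{$J$-avoiding} if $y-x\notin J^N$ for all distinct $x,y\in A$, and put
$$
D_G(J,N)=\max\{|A|: A\subset G^N \text{ is $J$-avoiding}\}.
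$$
The basic case is $J=\{0,1\}$, for which Alon \cite[Theorem 5]{Le14} proved the following.

\begin{thm}[Alon]\label{thmA}
For an odd prime $p$ and $N\to\infty$,
$$
\frac{(p-1)^N}{p\sqrt N}\ll D_{\F_p}(\{0,1\},N)\leq (p-1)^N.
$$
\end{thm}

The lower bound is the size of the middle level of the box $\{0,\ldots,p-2\}^N$. The upper bound comes from linear algebra, and also appears in the work of Calderbank, Frankl, Graham, Li, and Shepp \cite{CFG93} and of Blokhuis \cite{B93} on Sperner capacity. Heged\H{u}s obtained the bound $(q-|J|+1)^N$ for every $J\subset\F_q$ containing $0$ (see \cite[Theorem 1.2]{XY}). Huang, Klurman, and Pohoata \cite{HKP20} used eigenvalues to lower Alon's upper bound by a factor that tends to $1-\frac1{2e}$ as $p\to\infty$. To our knowledge, the strongest results in this direction are the next two theorems, which are \cite[Theorems 1.5 and 1.6]{XY}. We write $e_n(x)=\exp(2\pi ix/n)$.

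\begin{thm}[Xu/Yip]\label{thmXY1}
Let $H\cong\Z_n$ be a subgroup of $G$, and let $J\subset H$ satisfy $J\cap(-J)=\{0\}$. If $h\in\Z[t]$ has $h(0)=1$ and $\supp(h)\subset J$, then $D_G(J,N)/[G:H]^N$ is at most the number of $v\in\Z_n^N$ with $\Re\prod_j h(e_n(v_j))\geq1$. If moreover $h\mid t^n-1$, then
\begin{equation}\label{XYbound}
D_G(J,N)\leq\big(|G|-\deg(h)[G:H]\big)^N.
\end{equation}
\end{thm}

\begin{thm}[Xu/Yip]\label{thmXY2}
Let $a\in G$ generate a subgroup $H$ of order $n\geq3$. As $N\to\infty$,
$$
\frac1{n\sqrt N}\ll\frac{D_G(\{0,a\},N)}{(|G|-[G:H])^N}\leq c+o(1),
$$
where $c=\frac12$ if $n$ is odd and $N$ is even, and $c=\frac{n-1}{2n}$ in the remaining cases.
\end{thm}

For $n=3$ these values of $c$ go back to \cite{CFG93}; see \cite[Section 4]{AA20}. Note that $c$ is never smaller than $1/3$.

Our main result saves a factor of order $n/\deg(h)$ in \eqref{XYbound} and supplies a lower bound with the same base. For $0<\epsilon<1$, define
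$$
\gamma(\epsilon)=\frac1{k(1-\epsilon)^{k-1}},\qquad\text{where } k=\lfloor1/\epsilon\rfloor.
$$
By Lemma~\ref{gamma}, we have $\gamma(\epsilon)\leq1$, with strict inequality when $\epsilon<1/2$.

\begin{thm}\label{main}
Let $H\cong\Z_n$ be a subgroup of $G$ with $n\geq3$, and let $J\subset H$. Let $\K$ be any field, and let $h\in\K[t]$ be a divisor of $t^n-1$ of degree $d$, where $1\leq d<n$ and $\supp(h)\subset J$. Put $R=|G|-d[G:H]$.
\begin{enumerate}
\item For every $N\geq\lfloor n/d\rfloor-1$,
$$
D_G(J,N)\leq\gamma(d/n)\,R^N<\frac{ed}{n}\,R^N.
$$
\item If $J\subset\{0,1,\ldots,d\}$, for instance if $J=\supp(h)$, then for every $N\geq1$,
$$
D_G(J,N)\geq\frac{R^N}{10\sqrt{ndN}}.
$$
\end{enumerate}
\end{thm}

Xu and Yip asked in \cite[Section 5]{XY} how close the upper bounds in their examples are to the truth. Part (2) applies to every item of \cite[Example 3.1]{XY} and to the families constructed for \cite[Theorem 1.8]{XY}, so in all these cases $D_G(J,N)^{1/N}\to R$. A single level of a box is enough to identify this limit. The further content of part (2) is that, for $d\leq n/2$, it beats such a level by a factor of order $\sqrt{n/d}$.

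For two-element sets we obtain an improvement of both sides of Theorem~\ref{thmXY2}.

\begin{thm}\label{main2}
Let $a\in G$ generate a subgroup $H$ of order $n\geq3$. For every $N\geq n-1$,
\begin{equation}\label{twosided}
\frac1{10\sqrt{nN}}\leq\frac{D_G(\{0,a\},N)}{(|G|-[G:H])^N}\leq\frac{n^{n-2}}{(n-1)^{n-1}}<\frac en,
\end{equation}
and the second inequality is an equality when $N=n-1$. In addition, as $N\to\infty$, the ratio in \eqref{twosided} is at most $\frac{n-1}{2n}+o(1)$, whatever the parities of $n$ and $N$.
\end{thm}

The lower bound gains a factor of order $\sqrt n$. In particular, Alon's construction is not optimal up to an absolute constant, even when $N$ is arbitrarily large in terms of $n$. The upper bound in \eqref{twosided} gains a factor of order $n$, and it is smaller than $c$ for every $n\geq6$. The last assertion also lowers $c$ when $n\in\{3,5\}$ and $N$ is even.

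Altogether, the quotient of the upper and lower bounds drops from order $n\sqrt N$ to order $\sqrt{N/n}$. We do not remove the remaining factor. For $n=3$, removing it is a conjecture of Alon and Alweiss \cite{AA20}; see Section~\ref{conclusion}.

The same arguments refine the bound of Heged\H{u}s. For general $G$, the estimate $(|G|-|J|+1)^N$ is a case of Alon's degree bound on the capacity of a digraph \cite{A98}.

\begin{cor}\label{corH}
Let $0\in J\subset G$ with $|J|=d+1\geq2$, and let $N\geq|G|/d$. Then
$$
D_G(J,N)<\frac{ed}{|G|}\,(|G|-d)^N.
$$
If $G=\Z_n$ and $J=\{0,1,\ldots,d\}$ with $d<n/2$, then
$$
\frac{(n-d)^N}{10\sqrt{ndN}}\leq D_{\Z_n}(J,N)<\frac{2e}{n}\,(n-d)^N.
$$
\end{cor}

Finally, fields of positive characteristic show how far the exponential improvements of \cite{XY} can be pushed. If $J\cap(-J)=\{0\}$, then $\{(x,-x):x\in G\}$ is $J$-avoiding, and taking products gives $D_G(J,N)\geq|G|^{\lfloor N/2\rfloor}$. So the base cannot be less than $\sqrt{|G|}$, while the bases obtained in the proof of \cite[Theorem 1.8]{XY} exceed $|G|/2$. Applying Theorem~\ref{main} to the circulant fooling-set matrices of Friesen, Hamed, Lee, and Theis \cite{FHLT15} gives the base $\lceil\sqrt{|G|}\rceil$.

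\begin{cor}\label{corF}
Let $n=q^2+q+1$ and $J=\{0\}\cup\{uq+v:0\leq u<v\leq q\}\subset\Z_n$. Then $J\cap(-J)=\{0\}$, and
$$
\lim_{N\to\infty}D_{\Z_n}(J,N)^{1/N}=q+1=\lceil\sqrt n\,\rceil.
$$
\end{cor}

\medskip

Section~\ref{prelim} collects the elementary facts that we need. Theorem~\ref{main} is proved in Section~\ref{secmain}, and Theorem~\ref{main2} and the two corollaries in Section~\ref{secrest}. Section~\ref{conclusion} discusses what remains open.

\section{Preliminaries}\label{prelim}

For a vector $x$ of non-negative integers, $|x|$ denotes the sum of its coordinates, computed in $\Z$.

\subsection{Passing to a subgroup}
The following observation is essentially \cite[Proposition 2.11]{XY}.

\begin{lem}\label{subgroup}
If $H$ is a subgroup of $G$ and $0\in J\subset H$, then $D_G(J,N)=[G:H]^ND_H(J,N)$.
\end{lem}
\begin{proof}
Elements of different cosets of $H^N$ never differ by an element of $J^N$. Hence a set is $J$-avoiding exactly when its intersection with each of the $[G:H]^N$ cosets is.
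\end{proof}

\subsection{Matrices of small rank}
Call $f:G\to\K$ a \emph{$J$-weight} if $f(0)\neq0$ and $f$ vanishes outside $J$. Let $M_f$ be the matrix $(f(y-x))_{x,y\in G}$. The \emph{rank} of $f$ is the rank of $M_f$ over $\K$.

\begin{lem}\label{weights}
\leavevmode
\begin{enumerate}
\item If $h\in\K[t]$ divides $t^n-1$, has degree $d<n$, and satisfies $\supp(h)\subset J\subset\Z_n$, then the coefficients of $h$ form a $J$-weight of rank $n-d$.
\item If $0\in J\subset G$ and $|J|=d+1$, then there is a complex $J$-weight of rank at most $|G|-d$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $h\mid t^n-1$, we have $h(0)\neq0$. Row $x$ of the matrix lists the coefficients of $t^xh(t)$ in $\K[t]/(t^n-1)$. The row space is thus the ideal generated by $h$. The quotient by this ideal is $\K[t]/(h)$, which has dimension $d$.

(2) The character table of $G$ is invertible, so there are characters $\chi_1,\ldots,\chi_d$ for which the matrix $(\chi_i(z))_{1\leq i\leq d,\,z\in J\setminus\{0\}}$ is invertible. We can therefore choose $f$ supported on $J$ with $f(0)=1$ and $\sum_zf(z)\chi_i(z)=0$ for every $i$. The linearly independent vectors $\chi_1,\ldots,\chi_d$ then lie in the kernel of $M_f$.
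\end{proof}

\subsection{Two elementary estimates}

\begin{lem}\label{gamma}
For $0<\epsilon<1$ we have $\gamma(\epsilon)<e\epsilon$ and $\gamma(\epsilon)\leq1$. The latter is strict if $\epsilon<1/2$.
\end{lem}
\begin{proof}
Let $k=\lfloor1/\epsilon\rfloor$, so that $\frac1{k+1}<\epsilon\leq\frac1k$. The function $ku(1-u)^{k-1}$ increases on $[0,1/k]$, and hence
$$
\frac{\epsilon}{\gamma(\epsilon)}=k\epsilon(1-\epsilon)^{k-1}>\Big(\frac k{k+1}\Big)^k>\frac1e.
$$
Bernoulli's inequality gives $(1-\epsilon)^{k-1}\geq1-(k-1)\epsilon\geq1/k$. The first step is strict if $k\geq3$, and the second is strict if $k=2$ and $\epsilon<1/2$.
\end{proof}

\begin{lem}\label{geom}
Let $m\geq1$ be an integer, $\theta>0$, and $\rho=e^{-\theta}$. Put $Z_1=\sum_{x=0}^{m-1}\rho^x$ and $Z_2=\sum_{x=0}^{m-1}\rho^{2x}$. Then
$$
\frac{Z_2}{Z_1^2}\leq\frac1m+\frac{m\theta^2}{12}.
$$
\end{lem}
\begin{proof}
Summing the geometric series gives
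$$
\frac{Z_2}{Z_1^2}=\frac{(1-\rho)(1+\rho^m)}{(1+\rho)(1-\rho^m)}=\tanh(\theta/2)\coth(m\theta/2).
$$
Now use $\tanh u\leq u$ and $\coth u\leq\frac1u+\frac u3$ for $u>0$. The second of these is the inequality $u\cosh u\leq(1+u^2/3)\sinh u$, which holds coefficient by coefficient in the Taylor series.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{secmain}

\subsection{The upper bound}
We use a clique in the first few coordinates and a rank bound in the others. Each ingredient is known separately. The case $s=0$ below is the rank bound in the style of Haemers \cite{H79}, and the case $s=N$ is \cite[Proposition 2.9]{XY}. They can be combined because the clique is linearly ordered, and a rank argument needs only a triangular submatrix. The latter fact is familiar from index coding \cite{BBJK11}.

\begin{prop}\label{upper}
Suppose that $J\subset G$ contains distinct elements $0,g,2g,\ldots,\ell g$, and that there is a $J$-weight of rank at most $r$. Then for every integer $0\leq s\leq N$,
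$$
D_G(J,N)\leq\frac{|G|^s\,r^{N-s}}{\ell s+1}.
$$
\end{prop}
\begin{proof}
Start from $u_0=\mathbf0\in G^s$. Add $g$ to the first coordinate $\ell$ times, then to the second coordinate $\ell$ times, and so on. This produces distinct points $u_0,\ldots,u_{\ell s}$ with $u_j-u_i\in J^s$ whenever $i\leq j$.

Let $f$ be the given weight and let $A\subset G^N$ be $J$-avoiding. For $u\in G^s$, put $A_u=\{x\in G^{N-s}:(u,x)\in A\}$. Fix $w\in G^s$. Let $T$ be the square matrix indexed by the pairs $(i,x)$ with $0\leq i\leq\ell s$ and $x\in A_{w+u_i}$, whose entries are
$$
T_{(i,x),(j,y)}=\prod_{b=1}^{N-s}f(y_b-x_b).
$$
If $i\leq j$ and this entry is nonzero, then $(w+u_j,y)-(w+u_i,x)\in J^N$. Both points belong to $A$, so they coincide, and $(i,x)=(j,y)$. Thus, when the pairs are listed in non-decreasing order of $i$, the matrix $T$ is lower triangular with diagonal entries $f(0)^{N-s}\neq0$. In particular, $T$ is invertible.

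On the other hand, $T$ arises from the Kronecker power $M_f^{\otimes(N-s)}$ by selecting rows and columns, with repetitions allowed. Its rank is therefore at most $r^{N-s}$, and so
$$
\sum_{i=0}^{\ell s}|A_{w+u_i}|\leq r^{N-s}.
$$
Summing over $w\in G^s$ yields $(\ell s+1)|A|\leq|G|^sr^{N-s}$.
\end{proof}

Suppose that $J\neq\{0\}$ and that some $J$-weight has rank at most $(1-\epsilon)|G|$, where $0<\epsilon<1$. Taking $\ell=1$ and $s=\lfloor1/\epsilon\rfloor-1$, we obtain
\begin{equation}\label{optimized}
D_G(J,N)\leq\gamma(\epsilon)\big((1-\epsilon)|G|\big)^N\qquad\text{for all }N\geq\lfloor1/\epsilon\rfloor-1.
\end{equation}

\subsection{The lower bound}
In this subsection we fix $1\leq d<n$ and write
$$
J_d=\{0,1,\ldots,d\}\subset\Z_n,\qquad m=n-d,\qquad I=\{0,1,\ldots,m-1\}\subset\Z.
$$
Alon's construction takes one level $\{x\in I^N:|x|=\sigma\}$ of the box $I^N$. We take many levels, translate them at random, and delete points until no forbidden difference is left. Random translates were used to cut tori by Kindler, O'Donnell, Rao, and Wigderson \cite{KORW08} and by Alon and Klartag \cite{AK09}. Our exponential bias towards low levels resembles the random shifts of Miller, Peng, and Xu \cite{MPX13}. That many pieces of off-centre hyperplanes can outweigh one central hyperplane is also the principle behind Nazarov's convex sets of large Gaussian perimeter \cite{N03}.

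What keeps the deletion cheap here is an identity satisfied by any two conflicting points of two translates of the box. For $\delta\in\Z_n=\{0,\ldots,n-1\}$, define a permutation $\pi_\delta$ of $I$ by
$$
\pi_\delta(x)=
\begin{cases}
(x+\delta)\bmod m, & \text{if }0\leq\delta<m,\\
x, & \text{if }m\leq\delta<n.
\end{cases}
$$
For $\delta\in\Z_n^N$, let $\pi_\delta$ act on $I^N$ coordinatewise.

\begin{lem}\label{rotation}
\leavevmode
\begin{enumerate}
\item If $x,y\in I^N$ and $\delta\in\Z_n^N$ satisfy $y-x\in\delta+J_d^N$ in $\Z_n^N$, then
$$
|\pi_\delta(x)|+|\pi_\delta^{-1}(y)|=|x|+|y|.
$$
\item Let $0<\rho<1$ and $Z_1=\sum_{y\in I}\rho^y$. For every $x\in I^N$,
$$
\sum_{\delta\in\Z_n^N}\rho^{|\pi_\delta(x)|}=\sum_{\delta\in\Z_n^N}\rho^{|\pi_\delta^{-1}(x)|}=\prod_{j=1}^N(Z_1+d\rho^{x_j}).
$$
\end{enumerate}
\end{lem}
\begin{proof}
Both statements reduce to the case $N=1$.

(1) There is nothing to prove if $\delta\geq m$, so let $\delta<m$. For some $0\leq z\leq d$, the integer $y-x$ is congruent to $\delta+z$ modulo $n$. Since $0\leq\delta+z<n$ and $-n<y-x<n$, there are two cases.
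\begin{itemize}
\item If $y-x=\delta+z$, then $x+\delta\leq y<m$ and $y-\delta\geq x\geq0$. Hence $\pi_\delta(x)=x+\delta$ and $\pi_\delta^{-1}(y)=y-\delta$.
\item If $y-x=\delta+z-n$, then $y-x\leq\delta-m$, so $x+\delta\geq m$ and $y-\delta<0$. Hence $\pi_\delta(x)=x+\delta-m$ and $\pi_\delta^{-1}(y)=y-\delta+m$.
\end{itemize}
In either case the two values add up to $x+y$.

(2) As $\delta$ runs from $0$ to $m-1$, each of $\pi_\delta(x)$ and $\pi_\delta^{-1}(x)$ runs through $I$ once. For the other $d$ values of $\delta$, both are equal to $x$.
\end{proof}

\begin{prop}\label{lower}
For every $\theta>0$ and $N\geq1$,
$$
D_{\Z_n}(J_d,N)\geq\frac{1-e^{-\theta}}8\exp\Big(-\frac{Ndm^2\theta^2}{12n}\Big)\,m^N.
$$
\end{prop}
\begin{proof}
Let $\rho$, $Z_1$, $Z_2$ be as in Lemma~\ref{geom}, and set
$$
\kappa=\frac{1-\rho}4\Big(\frac{Z_1}{Z_1^2+dZ_2}\Big)^N.
$$
Since $Z_1\geq1$, we have $0<\kappa<1$. A \emph{label} is a pair $(c,\sigma)$ with $c\in\Z_n^N$ and $\sigma\in\{0,1,\ldots,(m-1)N\}$. Select the labels independently, the label $(c,\sigma)$ with probability $\kappa\rho^\sigma$. Call a pair $(c,x)\in\Z_n^N\times I^N$ \emph{good} if the label $(c,|x|)$ is selected and every other selected label $(c',\sigma')$ satisfies
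\begin{equation}\label{good}
\sigma'<|\pi_{c-c'}(x)|\qquad\text{and}\qquad\sigma'<|\pi_{c'-c}^{-1}(x)|.
\end{equation}

We first show that two good pairs $(c,x)$ and $(c',y)$ with $(c'+y)-(c+x)\in J_d^N$ must be equal. Put $\delta=c-c'$, so that $y-x\in\delta+J_d^N$. Suppose that the labels $(c,|x|)$ and $(c',|y|)$ are different. The first condition in \eqref{good} for $(c,x)$ and the second condition for $(c',y)$ give
$$
|y|<|\pi_\delta(x)|\qquad\text{and}\qquad|x|<|\pi_\delta^{-1}(y)|.
$$
Adding these contradicts Lemma~\ref{rotation}(1). Hence $c=c'$ and $|x|=|y|$. Each integer $y_j-x_j$ is now congruent modulo $n$ to one of $0,\ldots,d$, and it is greater than $-m=d-n$, so it is non-negative. Together with $|x|=|y|$, this forces $x=y$.

As $\mathbf0\in J_d^N$, it follows that the map $(c,x)\mapsto c+x$ is injective on good pairs and that its image is $J_d$-avoiding. So $D_{\Z_n}(J_d,N)$ is at least the expected number of good pairs.

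Fix $(c,x)$. For any integer $b\geq0$ we have $\sum_{\sigma'\geq b}\kappa\rho^{\sigma'}\leq\kappa\rho^b/(1-\rho)$. By the union bound and Lemma~\ref{rotation}(2), the probability that some selected label other than $(c,|x|)$ violates \eqref{good} is at most
$$
\frac{\kappa}{1-\rho}\sum_{c'\in\Z_n^N}\Big(\rho^{|\pi_{c-c'}(x)|}+\rho^{|\pi_{c'-c}^{-1}(x)|}\Big)=\frac{2\kappa}{1-\rho}\prod_{j=1}^N(Z_1+d\rho^{x_j}).
$$
This event is independent of the selection of $(c,|x|)$. Therefore
$$
\Pr\big((c,x)\text{ is good}\big)\geq\kappa\rho^{|x|}\bigg(1-\frac{2\kappa}{1-\rho}\prod_{j=1}^N(Z_1+d\rho^{x_j})\bigg).
$$
Summing over $c$ and $x$, and inserting the value of $\kappa$, we get
$$
D_{\Z_n}(J_d,N)\geq n^N\Big(\kappa Z_1^N-\frac{2\kappa^2}{1-\rho}(Z_1^2+dZ_2)^N\Big)=\frac{1-\rho}8\bigg(\frac n{1+dZ_2/Z_1^2}\bigg)^N.
$$
Finally, Lemma~\ref{geom} and $m+d=n$ give
$$
1+\frac{dZ_2}{Z_1^2}\leq\frac nm\Big(1+\frac{dm^2\theta^2}{12n}\Big)\leq\frac nm\exp\Big(\frac{dm^2\theta^2}{12n}\Big),
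$$
and the proposition follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We have $0\in\supp(h)\subset J$ and $R=(n-d)[G:H]$. By Lemma~\ref{subgroup}, we may assume that $G=H=\Z_n$.

(1) By Lemma~\ref{weights}(1), there is a $J$-weight of rank $n-d$. Also $J\neq\{0\}$, because $d\in J$. The claim follows from \eqref{optimized} with $\epsilon=d/n$ and Lemma~\ref{gamma}.

(2) Since $J\subset J_d$, every $J_d$-avoiding set is $J$-avoiding. Apply Proposition~\ref{lower} with $\theta=2/\sqrt{ndN}$. As $m\leq n$, we have $Ndm^2\theta^2/(12n)\leq1/3$. The function $(1-e^{-\theta})/\theta$ is decreasing and $\theta\leq2/\sqrt3$, so $1-e^{-\theta}\geq0.59\,\theta$. Hence
\[
D_{\Z_n}(J,N)\geq\frac{0.59\,e^{-1/3}}4\cdot\frac{(n-d)^N}{\sqrt{ndN}}\geq\frac{(n-d)^N}{10\sqrt{ndN}}.\qedhere
\]
\end{proof}

\begin{ex}
We revisit two items of \cite[Example 3.1]{XY}. In both, $G=\Z_n$ and $J=\supp(h)$, and $\Phi_n$ denotes the $n$-th cyclotomic polynomial.
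\begin{enumerate}
\item For $n=105$ and $h=\Phi_{105}$ we have $d=48$, and \eqref{XYbound} gives the upper bound $57^N$. Theorem~\ref{main} shows that for all $N\geq1$,
$$
\frac{57^N}{710\sqrt N}\leq D_{\Z_{105}}(J,N)\leq\frac{35}{38}\cdot57^N.
$$
\item Let $n=p_1p_2$ with primes $5\leq p_1<p_2$, and let $h=(1-t^n)/\Phi_n(t)$. Then $d=p_1+p_2-1<2p_2$. For $N\geq p_1$, Theorem~\ref{main} multiplies the bound \eqref{XYbound} by a factor less than $2e/p_1$. It also shows that the base $(p_1-1)(p_2-1)$ cannot be lowered.
\end{enumerate}
\end{ex}

\section{Proof of Theorem~\ref{main2} and the corollaries}\label{secrest}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Lemma~\ref{subgroup}, we may take $G=\Z_n$ and $a=1$. Then \eqref{twosided} is Theorem~\ref{main} for $h=1-t$, since $\gamma(1/n)=n^{n-2}/(n-1)^{n-1}$.

Let $N=n-1$. The coordinate sum of a nonzero vector in $\{0,1\}^N$ is not divisible by $n$. So the $n^{n-2}$ vectors in $\Z_n^N$ whose coordinates sum to $0$ modulo $n$ form a $\{0,1\}$-avoiding set, which attains the upper bound.

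For the last assertion we follow the eigenvalue argument of \cite{CFG93,HKP20,XY}, with one change: we first multiply the matrix by a complex phase. Let $f$ be the complex weight given by the coefficients of $1-t$, and let $M=M_f^{\otimes N}$. The characters of $\Z_n^N$ form an orthogonal basis of eigenvectors of $M$. The eigenvalues are
$$
\lambda_v=\prod_{j=1}^N\big(1-e_n(v_j)\big)=\exp\Big(\frac{i\pi|v|}n-\frac{i\pi N}2\Big)\prod_{j=1}^N2\sin\frac{\pi v_j}n,\qquad v\in\{0,\ldots,n-1\}^N.
$$
Since $\pi(1-N)/2$ is an integer multiple of $\frac\pi{2n}$, we can choose $\varphi\in\{0,\frac\pi{2n}\}$ and $b\in\Z$ with $\varphi+\pi(1-N)/2=\pi b/n$. The Hermitian matrix $M'=\frac12(e^{i\varphi}M+e^{-i\varphi}M^*)$ has eigenvalues
$$
\Re(e^{i\varphi}\lambda_v)=\sin\frac{\pi(|v|+b)}n\,\prod_{j=1}^N2\sin\frac{\pi v_j}n.
$$
If $A$ is $\{0,1\}$-avoiding, then the principal submatrix of $M$ on $A$ is the identity. The corresponding submatrix of $M'$ is $\cos\varphi$ times the identity, and so is positive definite. By Cauchy's interlacing theorem, $M'$ has at least $|A|$ positive eigenvalues. That is,
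$$
|A|\leq\#\big\{v\in\{1,\ldots,n-1\}^N:\ |v|+b\equiv1,2,\ldots,n-1\pmod{2n}\big\}.
$$
For each $2n$-th root of unity $\zeta\neq1$ we have $|\zeta+\cdots+\zeta^{n-1}|<n-1$, because $n\geq3$ and $\zeta\neq\zeta^2$. Thus the average of $\zeta^{|v|}$ over $v\in\{1,\ldots,n-1\}^N$ tends to $0$ as $N\to\infty$. By Fourier inversion, each residue class modulo $2n$ contains $|v|$ for a proportion $\frac1{2n}+o(1)$ of these vectors. We conclude that $|A|\leq(\frac{n-1}{2n}+o(1))(n-1)^N$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corH}]
The first claim follows from Lemma~\ref{weights}(2), inequality \eqref{optimized} with $\epsilon=d/|G|$, and Lemma~\ref{gamma}.

Now let $J=\{0,\ldots,d\}\subset\Z_n$ with $d<n/2$. Any divisor of $t^n-1$ of degree $d$ in $\C[t]$ is supported on $J$, so Theorem~\ref{main}(2) gives the lower bound. For the upper bound, put $k=\lfloor n/d\rfloor\geq2$ and apply Proposition~\ref{upper} with $g=1$, $\ell=d$, $r=n-d$ and $s=k-1$. By Lemma~\ref{gamma},
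\[
\frac{D_{\Z_n}(J,N)}{(n-d)^N}\leq\frac{k\,\gamma(d/n)}{d(k-1)+1}<\frac k{k-1}\cdot\frac en\leq\frac{2e}n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corF}]
The construction is that of \cite{FHLT15}, written as a polynomial; we verify the two properties that we need.

Suppose that two nonzero elements $uq+v$ and $u'q+v'$ of $J$ add up to $0$ in $\Z_n$. Both lie in $[1,q^2]$, so their sum as integers is $q^2+q+1$. Then $v+v'\equiv1\pmod q$ and $2\leq v+v'\leq2q$, whence $v+v'=q+1$ and $u+u'=q$. This contradicts $u+u'\leq v+v'-2$. Thus $J\cap(-J)=\{0\}$.

Next, work in $\F_p[t]$, put $y=1+t^q$, and let
$$
h(t)=1+\sum_{v=1}^q(-t)^vy^{v-1}.
$$
Then $\deg(h)=q^2$ and $\supp(h)\subset J\subset\{0,\ldots,q^2\}$. In characteristic $p$ we have $(-1)^q=-1$ and $y^q=1+t^{q^2}$, so
$$
(1+ty)h(t)=1+ty-t\big(1-(-ty)^q\big)=1+t^{q+1}-t^{q+1}\big(1+t^{q^2}\big)=1-t^n.
$$
Both parts of Theorem~\ref{main} therefore apply, with $R=n-q^2=q+1$.
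\end{proof}

\section{Concluding remarks}\label{conclusion}
Our bounds improve the dependence of $D_G(J,N)$ on the group. For fixed $G$ and $J$, they still leave a gap of order $\sqrt N$. We end with two questions.
\begin{itemize}
\item Is it true that $D_{\Z_n}(\{0,1\},N)\ll(n-1)^N/\sqrt{nN}$ for all $n\geq3$ and $N\geq n-1$? By Theorem~\ref{main2}, this would be best possible, and it holds whenever $N/n$ is bounded. For $n=3$ it is equivalent to the conjecture of Alon and Alweiss \cite[Section 4]{AA20} on $\Z_3$-covering families, as their quantity $R(3,N+1)$ equals $D_{\Z_3}(\{0,1\},N)$. We are not able to prove even that $D_{\Z_n}(\{0,1\},N)=o((n-1)^N)$ for some fixed $n\geq3$.
\item Let $J=\supp(h)$. The two bounds in Theorem~\ref{main} depend on $h$ only through its degree. Part (1) is attained when $d\mid n$, $h=1-t^d$ and $N=n/d-1$, whereas Corollary~\ref{corH} saves a further factor of order $d$ when $J$ is an interval. Which properties of $\supp(h)$ determine the correct saving for cyclotomic polynomials between these two extremes?
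\end{itemize}

\end{document}
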